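# Grey's conditions for multitype continuous-state branching processes: partial extinction, total extinction and explosion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chaumont and Marolleau characterised, under four hypotheses, when all types of a multitype continuous-state branching process can die out in finite time. We give an explicit necessary and sufficient condition for *any prescribed set of types* to be extinct at a given time, with no hypothesis on the branching mechanism. For total extinction we compute the probabilities of extinction in finite time and at infinity, and give two-sided small-time bounds for the extinction time. We also prove a necessary and sufficient integral test for explosion in every dimension. This answers a question left open by Chaumont–Marolleau and by Chaumont–Lamoureux.

## 1. Setting and previous results

Let $E=\{1,\dots,d\}$. Inequalities and suprema of vectors are coordinatewise. We write $|x|=\sum_i|x_i|$, $x_J=(x_j)_{j\in J}$, $\mathbf 1=(1,\dots,1)$, and $e_i$ for the unit vectors. We set $0\cdot\infty=0$ and $\max\emptyset=0$.

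A *branching mechanism* is a map $\varphi=(\varphi_i)_{i\in E}$ on $\mathbb R_+^d$ of the form

$$\varphi_i(\lambda)=-\alpha_i-\sum_j b_{ij}\lambda_j+\tfrac12\sigma_i^2\lambda_i^2+\int_{\mathbb R_+^d}\big(e^{-\langle\lambda,z\rangle}-1+\lambda_iz_i1_{\{z_i\le1\}}\big)\pi_i(dz),\tag{1}$$

where $\alpha_i\ge0$, $b_{ij}\ge0$ for $j\ne i$, and $\int 1\wedge(z_i^2+\sum_{j\ne i}z_j)\,\pi_i(dz)<\infty$.

We use the following result [4, Theorem 2.7 and Proposition 6.1]. For $\lambda\in(0,\infty)^d$, the equation $\partial_tu_t=-\varphi(u_t)$, $u_0=\lambda$, has a unique global solution $u_t(\lambda)$ in $(0,\infty)^d$. There is a right-continuous Feller process $Z$ on $\mathbb R_+^d\cup\{\delta\}$, with cemetery $\delta$ and lifetime $\zeta$, such that

$$\mathbb E_r\big[e^{-\langle\lambda,Z_t\rangle}\big]=e^{-\langle r,u_t(\lambda)\rangle},\qquad r\in\mathbb R_+^d.\tag{2}$$

Here $e^{-\langle\lambda,\delta\rangle}=0$, and every event about the coordinates of $Z_t$ includes the requirement $t<\zeta$. The process is *conservative* if $\zeta=\infty$ almost surely for every $r$.

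Put

$$\psi_i(s)=\varphi_i(se_i),\qquad \Phi_{ij}(s)=\varphi_i(0)-\varphi_i(se_j)\quad(j\neq i).$$

Thus $\Phi_{ij}$ is the Laplace exponent of the subordinator through which type $i$ produces type $j$. Call $i$ a *Grey type* if $\psi_i$ is eventually positive and $\int^\infty ds/\psi_i(s)<\infty$.

**Total extinction.** For $d=1$, Grey [7] showed that finite-time extinction is possible exactly under this condition. Kyprianou and Palau [9] studied multitype extinction through the mean matrix. The best criterion I know for finite-time extinction is the following.

> **Theorem** (Chaumont–Marolleau [2, Theorems 3.1 and 3.3]). Assume that $Z$ is conservative and irreducible, that some $\lambda$ satisfies $\varphi_i(\lambda)>0$ for all $i$, and that no nonzero $\Phi_{ij}$ is compound Poisson. Then $\mathbb P_r(Z_t\to0)=e^{-\langle r,\phi(0)\rangle}$, where $\phi$ is the inverse of $\varphi$. If all types are Grey, this extinction almost surely happens in finite time. Otherwise, for $r\neq0$, it almost surely does not.

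They remark that the compound Poisson case behaves differently, but do not treat it.

**Partial extinction.** Consider a one-type process with immigration mechanism $\Phi$ and a Grey branching mechanism $\psi$. Foucart and Uribe Bravo [5, Theorem 1] showed that its zero set has positive Lebesgue measure if and only if $\int^\infty\Phi/\psi<\infty$. For several types, [6] and [8] give sufficient conditions for avoiding or reaching the boundary of the orthant. I know of no necessary and sufficient condition for a given proper subset of types to vanish.

**Explosion.** For $d=1$, $Z$ is conservative if and only if $\int_{0+}ds/|\varphi(s)|=\infty$ [7]. For general $d$, conservativeness amounts to uniqueness of the solution of $u'=-\varphi(u)$ started at $0$ [4, 10]. Finding a criterion in terms of $\varphi$ is stated as an open question in [2, §2.1]. Chaumont and Lamoureux [1] recently gave necessary conditions, sufficient conditions, and a characterisation for $d=2$ when types cannot regenerate themselves. They leave the general problem open.

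## 2. New results

From now on $\varphi$ is an arbitrary mechanism of the form (1).

Draw an *arrow* $i\to j$ if $j\ne i$ and $\Phi_{ij}\not\equiv0$. Call it *strong* if $\Phi_{ij}(\infty)=\infty$, that is, if it is not compound Poisson. A set $N\subset E$ is *sealed* if no strong arrow goes from $E\setminus N$ into $N$.

For a Grey type $j$ and $k\neq j$, define

$$T_{jk}(s)=\max\{x\ge0:\ \varphi_j(xe_j+se_k)\le0\}.$$

A *path* is a sequence $p=(j_0,\dots,j_m)$ of distinct Grey types, with $m\geq0$. Put

$$T_p=T_{j_0j_1}\circ\cdots\circ T_{j_{m-1}j_m},$$

which is the identity when $m=0$.

A partition $(N,J,L)$ of $E$, with empty parts allowed, is *admissible* if:

- **(A1)** $N$ is sealed.
- **(A2)** Every type in $J$ is Grey.
- **(A3)** For every $i\in L$ and every path $p=(j_0,\dots,j_m)$ in $J$,
$$\int^\infty\frac{\Phi_{ij_0}(T_p(s))}{\psi_{j_m}(s)}\,ds<\infty .$$

Informally, the types in $N$ are never born, those in $J$ die out, and those in $L$ are unconstrained.

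**Theorem A (Grey's condition for any set of types).** *Let $t>0$ and $I\subset E$.*

*(a) For $r\in\mathbb R_+^d$, we have $\mathbb P_r(Z^i_t=0\text{ for all }i\in I)>0$ if and only if there is an admissible partition $(N,J,L)$ with $I\subset N\cup J$ and $r_N=0$.*

*(b) For $r\in(0,\infty)^d$, we have $\mathbb P_r(\{i:Z_t^i=0\}=I)>0$ if and only if $(\emptyset,I,E\setminus I)$ is admissible.*

Part (b) lists exactly the faces of the orthant charged by the law of $Z_t$. The theorem concerns fixed times. It does not address visits to a face at exceptional times.

For total extinction we need more notation. If $N$ is sealed, define

$$\hat\varphi_i(\mu)=\lim_{n\to\infty}\varphi_i(\mu,n\mathbf 1_N),\qquad i\notin N,\quad\mu\in\mathbb R_+^{E\setminus N}.\tag{3}$$

This decreasing limit is again of the form (1). Indeed, $b_{ij}=0$ for $j\in N$ and $\pi_i(z_N\ne0)<\infty$. The limit deletes these jumps, adds their mass to $\alpha_i$, and changes $b_{ii}$.

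Let $N_*$ consist of the non-Grey types and all types from which a non-Grey type can be reached along strong arrows. It is the smallest sealed set containing the non-Grey types. Put $S=E\setminus N_*$.

For a Grey type $j$, define $v_j(t)$, above the largest zero of $\psi_j$, by $\int_{v_j(t)}^\infty ds/\psi_j(s)=t$. For a set $J$ of Grey types and $j\in J$, put

$$V_j^J(t)=\max\{T_p(v_{j_m}(t)):\ p=(j_0,\dots,j_m)\text{ a path in }J,\ j_0=j\}.$$

**Theorem B (total extinction).** *Let $r\in\mathbb R_+^d$.*

*(a) Take $N=N_*$ in (3). Then $\hat\varphi$ has a largest zero $\kappa_S\in\mathbb R_+^S$. With $\kappa_i=\infty$ for $i\in N_*$,*
$$\mathbb P_r(Z_t=0\text{ for some }t)=e^{-\langle r,\kappa\rangle}.$$

*(b) With $\eta=\sup\{\lambda\in\mathbb R_+^d:\varphi(\lambda)\le0\}\in[0,\infty]^d$,*
$$\mathbb P_r(Z_t\to0\text{ as }t\to\infty)=e^{-\langle r,\eta\rangle}.$$

*(c) There is $t_0>0$ such that, for $i\in S$ and $0<t\le t_0$,*
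$$V_i^S(t)\le-\log\mathbb P_{e_i}(Z_t=0)\le(2d)^{d-1}\,V_i^S\big(t/(2d^2)\big).$$

Under the hypotheses of [2], all arrows are strong and all types communicate. Then either $N_*=\emptyset$ and $\kappa=\eta$, or $N_*=E$ and $\kappa\equiv\infty$. This is the dichotomy of [2], with $\eta=\phi(0)$.

Finally, a *class* is a strongly connected component of the graph of arrows. For a class $C$, let $\rho_C(s)$ be the largest real eigenvalue of the matrix $\big(-\varphi_i(se_j)\big)_{i,j\in C}$, whose off-diagonal entries are nonnegative. Call $C$ *explosive* if

$$\int_0^\varepsilon\frac{ds}{|\rho_C(s)|}<\infty\quad\text{for some }\varepsilon>0.$$

**Theorem C (explosion).** *For $t>0$ and $r\in\mathbb R_+^d$, we have $\mathbb P_r(\zeta\le t)>0$ if and only if some type $i$ with $r_i>0$ lies in an explosive class or leads to one along arrows. In particular, $Z$ is conservative if and only if no class is explosive.*

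**Example 1.** For $1<a\le2$, let

$$\varphi_1=\lambda_1^2-(\sqrt{1+\lambda_2}-1),\qquad\varphi_2=\lambda_2^2-\lambda_3,\qquad\varphi_3=\lambda_3^a-\lambda_1.$$

The hypotheses of [2] hold and all types are Grey. Here $T_{23}(s)=\sqrt s$. By Theorem A, from a positive initial state, the event $\{Z^1_t>0,\ Z^2_t=Z^3_t=0\}$ has positive probability if and only if $a>5/4$. The threshold comes from type 3, which type 1 does not produce directly. By Theorem B(c),
$$-\log\mathbb P_{e_2}(Z_t=0)\asymp t^{-\max(1,\,1/(2a-2))}\qquad(t\downarrow0).$$
So the off-diagonal terms, which are absent from the criterion of [2], govern both partial extinction and the speed of total extinction.

**Example 2.** Let $\varphi_1=\lambda_1^2+\lambda_1-(1-e^{-\lambda_2})$ and $\varphi_2=2\lambda_2-\lambda_1$. Then $\eta=0$ and $\kappa=((\sqrt5-1)/2,\infty)$. Started from $e_1$, this irreducible process has both kinds of extinction with positive probability.

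## 3. Preliminaries

Each $\varphi_i$ is convex and continuous on $\mathbb R_+^d$, is $C^1$ in the interior, and is nonincreasing in $\lambda_j$ for $j\ne i$. Also $\varphi_i(\lambda)\le0$ when $\lambda_i=0$.

It follows that $\psi_i(s)/s$ is nondecreasing, and tends to $\infty$ if $i$ is Grey. Each $\Phi_{ij}$ is concave, nondecreasing and zero at $0$, so $\Phi_{ij}(s)=O(s)$ at infinity.

For $j\neq i$, put

$$D_{ij}(x,s)=\psi_i(x)-\varphi_i(xe_i+se_j)=b_{ij}s+\int e^{-xz_i}(1-e^{-sz_j})\,\pi_i(dz).$$

This is nonincreasing in $x$ and nondecreasing in $s$. From this formula and the subadditivity of $1-e^{-x}$,

$$e^{-x}\Phi_{ij}(s)-\pi_i(z_i>1)\le D_{ij}(x,s)\le\Phi_{ij}(s),\tag{4}$$

$$\max_{j\ne i}D_{ij}(\lambda_i,\lambda_j)\le\psi_i(\lambda_i)-\varphi_i(\lambda)\le\sum_{j\ne i}D_{ij}(\lambda_i,\lambda_j).\tag{5}$$

Let $j$ be Grey. The convex function $x\mapsto\varphi_j(xe_j+se_k)$ is nonpositive at $0$ and tends to $\infty$. It is therefore nonpositive exactly on $[0,T_{jk}(s)]$, and vanishes at the right endpoint:

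$$D_{jk}(T_{jk}(s),s)=\psi_j(T_{jk}(s)).\tag{6}$$

The function $T_{jk}$ is nonnegative and nondecreasing. It is concave because $\{\varphi_j\le0\}$ is convex. The same three properties hold for $T_p$. Any function $f$ on $\mathbb R_+$ with these properties is continuous on $(0,\infty)$ and satisfies $f(cs)\le cf(s)$ for $c\ge1$.

By monotone limits, (2) defines $u_t(\lambda)\in[0,\infty]^d$ for all $\lambda\in[0,\infty]^d$. This extension is nondecreasing in $\lambda$ and continuous along increasing sequences. The Markov property gives $u_{t+s}=u_t\circ u_s$.

We use the classical Kamke–Müller comparison theorem [11], which was also applied to these equations in [10].

**(K)** If $x,y$ are $C^1$ functions with values in $(0,\infty)^d$, and $x'\le-\varphi(x)$, $y'\ge-\varphi(y)$, $x(0)\le y(0)$, then $x\le y$.

For $J\subset E$, let $\varphi^J_j(\mu)=\varphi_j(\mu,0_{E\setminus J})$ for $j\in J$. This is a branching mechanism on $J$, with flow $u^J_t$. Write $\theta^i_t=u_t^{\{i\}}$. Separation of variables shows that, for $t>0$, $\theta_t^i(\infty)=v_i(t)$ if $i$ is Grey, and $\theta_t^i(\infty)=\infty$ otherwise.

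**Lemma 1.**

1. *For all $\lambda\in[0,\infty]^d$, $u_t(\lambda)_J\ge u_t^J(\lambda_J)$.*
2. *If $\lambda\in\mathbb R_+^d$ and $\varphi(\lambda)\le0$, then $u_t(\lambda)\ge\lambda$.*
3. *If $\varphi_i(\lambda)>0$ for all $i$, then $\varphi_i(u_t(\lambda))>0$ for all $i$ and $t$, and $u_t(\lambda)$ decreases to a zero of $\varphi$.*

*Proof.* (1) For $\lambda\in(0,\infty)^d$, the function $y=u_\cdot(\lambda)_J$ satisfies $y'\ge-\varphi^J(y)$. Apply (K), then take limits in $\lambda$.

(2) Let $J=\{i:\lambda_i>0\}$. Apply (K) for $\varphi^J$ to the constant function $\lambda_J$, and use (1).

(3) (Compare [2, Lemma 4.1].) The hypothesis forces $\lambda\in(0,\infty)^d$. The function $f=\varphi(u_\cdot(\lambda))$ solves the linear system $f'=-\nabla\varphi(u_t(\lambda))f$. Its matrix has nonnegative off-diagonal entries, so $f$ stays positive. Thus $u_t(\lambda)$ decreases, and its limit is a zero of $\varphi$ by continuity. ∎

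## 4. The flow started from infinity

In this section $J$ is a set of Grey types.

**Lemma 2.** *For all $t>0$, $u_t^J(\infty\mathbf 1)\ge V^J(t)$.*

*Proof.* For large $n$, (4) and (5) give $\varphi_j^J(n\mathbf 1)>0$ for all $j\in J$. Put $y=u_t^J(n\mathbf 1)$. By Lemma 1(3), for distinct $j,k\in J$,
$$\varphi_j(y_je_j+y_ke_k)\ge\varphi^J_j(y)>0,$$
so $y_j\ge T_{jk}(y_k)$. Along a path $p=(j_0,\dots,j_m)$ in $J$, this gives
$$y_{j_0}\ge T_p(y_{j_m})\ge T_p(\theta_t^{j_m}(n)).$$
Let $n\to\infty$. ∎

The matching upper bound is the main estimate. We bound the types one at a time, largest bound first, as in Dijkstra's algorithm [3]. This keeps cycles out of the result. Each step uses a comparison with $\min_j\psi_j$, an idea taken from [2].

**Lemma 3.** *For each $c\ge0$ there is $t_0>0$ with the following property. Suppose $0<t\le t_0$ and $y:[0,t]\to(0,\infty)^J$ is $C^1$ with*

$$y_j'\le-\psi_j(y_j)+\sum_{k\in J\setminus\{j\}}D_{jk}(y_j,y_k)+c,\qquad j\in J.\tag{7}$$

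*Then $y(t)\le(2d)^{d-1}V^J(t/(2d^2))$, whatever the value of $y(0)$.*

*Proof.* Choose $x_0>0$ such that, for $x\ge x_0$ and $j\in J$, we have $\psi_j(x)>0$ and both $c$ and all the $\Phi_{jk}(x)$ are at most $\psi_j(x)/(2d)$. Choose $t_0$ such that $v_j(t_0/(2d^2))\ge x_0$ for all $j\in J$. Put $h=t/d$ and $a_j=v_j(h/(2d))\ge x_0$.

We define an ordering $k_1,k_2,\dots$ of $J$ and numbers $B_1,B_2,\dots$ recursively. At step $l$, let $U=J\setminus\{k_1,\dots,k_{l-1}\}$ and

$$B_l=\max_{j\in U}\ \max\Big(a_j,\ 2d\max_{q<l}T_{jk_q}(B_q)\Big).$$

Let $k_l\in U$ attain the outer maximum.

By induction, using $T_{jk}(cs)\le cT_{jk}(s)$ for $c\geq1$, we get $B_l\le(2d)^{l-1}T_p(a_k)$ for some path $p$ in $\{k_1,\dots,k_l\}$ that starts at $k_l$ and ends at some $k$. The types in $p$ are distinct because $k_l$ is new at step $l$. Hence

$$B_l\le(2d)^{d-1}V^J_{k_l}\big(t/(2d^2)\big).$$

It remains to prove, by induction on $l$, that $y_{k_l}\le B_l$ on $[lh,t]$. With $U$ as at step $l$, let $\bar y=\max_{j\in U}y_j$ and $\underline\psi=\min_{j\in U}\psi_j$. Consider a time in $[(l-1)h,t]$ at which $\bar y=y_j=x>B_l$, with $j\in U$.

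- For $k\in U\setminus\{j\}$, we have $D_{jk}(x,y_k)\le\Phi_{jk}(x)\le\psi_j(x)/(2d)$.
- For $k=k_q$ with $q<l$, we have $y_k\le B_q$ by induction, and $T:=T_{jk}(B_q)\le x/(2d)$. By (6) and convexity,
$$D_{jk}(x,y_k)\le D_{jk}(T,B_q)=\psi_j(T)\le\frac Tx\,\psi_j(x)\le\frac{\psi_j(x)}{2d}.$$

So (7) gives $y_j'\le-\psi_j(x)/2$. The Lipschitz function $\bar y$ therefore satisfies $\bar y'\le-\underline\psi(\bar y)/2$ almost everywhere on $\{\bar y>B_l\}\cap[(l-1)h,t]$.

Put $G(x)=\int_{B_l}^{x\vee B_l}2\,ds/\underline\psi(s)$. Then

$$0\le G\le\sum_{j\in U}\int_{a_j}^\infty\frac{2\,ds}{\psi_j(s)}\le h.$$

On $[(l-1)h,t]$, the function $G(\bar y)$ has derivative at most $-1$ almost everywhere on the set where it is positive. It therefore vanishes on $[lh,t]$, so $\bar y\le B_l$ there. ∎

## 5. Proof of Theorem A

For $K\subset E$, let $\Lambda^K$ equal $\infty$ on $K$ and $1$ elsewhere. By (2),

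$$\mathbb E_r\big[e^{-|Z_t|};\,(Z_t)_K=0\big]=e^{-\langle r,u_t(\Lambda^K)\rangle}.\tag{8}$$

Given (A2), the substitution $s=v_{j_m}(t)$ shows that (A3) is equivalent to

$$\int_{0+}\Phi_{ij}(V_j^J(t))\,dt<\infty\qquad\text{for all }i\in L,\ j\in J.\tag{9}$$

### Sufficiency in (a)

Let $(N,J,L)$ be admissible, and put $y(t)=u_t(\Lambda^{N\cup J}\wedge n)$ for $n\ge1$. By (8), it suffices to bound $y_i(t)$ uniformly in $n$, for each $i\notin N$ and $t>0$.

Let $\tau\in(0,\infty]$ be the first time at which $y_i=2$ for some $i\in L$. By (4), (5) and (A1), there is a constant $c$, independent of $n$, such that up to time $\tau$ the function $y_J$ satisfies (7) and

$$y_i'\le c+\sum_{j\in J}\Phi_{ij}(y_j),\qquad i\in L.$$

By Lemma 3 and the concavity of $\Phi_{ij}$, for $i\in L$ and $t\le\tau\wedge t_0$,

$$y_i(t)\le1+ct+(2d)^{d-1}\sum_{j\in J}\int_0^t\Phi_{ij}\Big(V_j^J\big(s/(2d^2)\big)\Big)\,ds.$$

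By (9), there is $t_1\in(0,t_0]$, independent of $n$, such that the right side is less than $2$ for $t\le t_1$. Hence $\tau>t_1$. For $0<t\le t_1$, Lemma 3 now bounds $y_J(t)$ uniformly in $n$, and

$$u_t(\Lambda^{N\cup J})_i\le2,\qquad i\in L.\tag{10}$$

For later times, (4), (5), (A1) and the concavity of $-\psi_i$ and $\Phi_{ij}$ give
$$y_i'\le c'\Big(1+\sum_{k\notin N}y_k\Big),\qquad i\notin N,$$
with $c'$ independent of $n$. Gronwall's lemma extends the uniform bound to every $t>t_1$.

### Necessity in (a)

Put $w(t)=u_t(\Lambda^I)$ and

$$N=\{i:w_i(t)=\infty\text{ for all }t>0\},\qquad K=\{i:\limsup_{t\downarrow0}w_i(t)=\infty\}.$$

Let $J=K\setminus N$ and $L=E\setminus K$. If $\mathbb P_r((Z_t)_I=0)>0$ for some $t>0$, then $r_N=0$ by (8). We show that $I\subset K$ and that $(N,J,L)$ is admissible.

*Step 1: $I\subset K$ and (A2).* By the semigroup property and Lemma 1(1),

$$w_i(t)\ge\theta^i_{t-s}(w_i(s)),\qquad0\le s\le t.\tag{11}$$

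Taking $s=0$ gives $\liminf_{t\downarrow0}w(t)\ge\Lambda^I$, so $I\subset K$.

Let $i\in K$ and $0<H<\infty$. There are arbitrarily small $s$ with $w_i(s)\ge H$, so (11) gives $w_i(t)\ge\theta_t^i(H)$. Hence $w_i(t)\ge\theta_t^i(\infty)$. The non-Grey types of $K$ therefore lie in $N$, which is (A2).

It also follows that $\liminf_{s\downarrow0}w(s)\ge\Lambda^K$. Take $\lambda\in(0,\infty)^d$ with $\lambda_i<\Lambda_i^K$ for all $i$. For small $s$ we have $w(t)=u_{t-s}(w(s))\ge u_{t-s}(\lambda)$. Let $s\downarrow0$ and then $\lambda\uparrow\Lambda^K$. Since $\Lambda^I\le\Lambda^K$, we obtain

$$u_t(\Lambda^I)=u_t(\Lambda^K),\qquad t>0.\tag{12}$$

*Step 2: if $w_i\le H<\infty$ on a bounded interval $(s_1,s_2)$, then $\int_{s_1}^{s_2}\Phi_{ij}(w_j(s))\,ds<\infty$ for all $j\ne i$.*

Let $y=u_\cdot(\Lambda^I\wedge n)$. On this interval, (4) and (5) give $y_i'\ge e^{-H}\Phi_{ij}(y_j)-c$, with $c$ independent of $n$. Integrate, use $0\le y_i\le H$, and let $n\to\infty$ by monotone convergence.

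*Step 3: (A1).* Let $i\notin N$. Choose $t>0$ with $w_i(t)<\infty$, and put $H=w_i(t)+1$. For small $\varepsilon\in(0,t)$ we have $\theta_h^i(H)>w_i(t)$ for all $h\le\varepsilon$. By (11), $w_i<H$ on $(t-\varepsilon,t)$. Step 2 then gives $\Phi_{ij}(\infty)<\infty$ for every $j\in N$.

*Step 4: (A3).* By (12), Lemma 1(1) and Lemma 2,
$$w(t)_J\ge u_t^J(\infty\mathbf 1)\ge V^J(t).$$
For $i\in L$, the function $w_i$ is bounded near $0$, so Step 2 gives (9).

### Proof of (b)

Suppose the probability in (b) is positive, and take the admissible partition just constructed. Since $r\in(0,\infty)^d$, we have $N=\emptyset$. By (8) and (12), almost surely $(Z_t)_I=0$ implies $(Z_t)_K=0$. Hence $K=I$, and the partition is $(\emptyset,I,E\setminus I)$.

Conversely, suppose this partition is admissible. Choose $t_2\in(0,t_1]$ such that $\theta_t^i(3)>2$ for all $i$ and all $t\le t_2$. For $0<t\le t_2$, the vector $u_t(\Lambda^I)$ is finite. By (10) and Lemma 1(1), for $i\notin I$,

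$$u_t(\Lambda^I+2e_i)_i\ge\theta^i_t(3)>2\ge u_t(\Lambda^I)_i.$$

Thus, for every $r\in(0,\infty)^d$, the event $\{(Z_t)_I=0\}$ has positive probability, and so does each event $\{(Z_t)_I=0,\ Z_t^i>0\}$ with $i\notin I$. By (2), the law of $Z_t$ on $\mathbb R_+^d$ under $\mathbb P_r$ is the $d$-fold convolution of its law under $\mathbb P_{r/d}$. Using one factor for each $i\notin I$ proves (b) for $t\le t_2$.

The partition $(\emptyset,\emptyset,E)$ is always admissible, and $t_2$ does not depend on $r$. So the Markov property gives $\mathbb P_r(Z_s\in(0,\infty)^d)>0$ for all $s$ and all $r\in(0,\infty)^d$. Applying it once more, at time $t-t_2$, proves (b) for $t>t_2$. ∎

## 6. Proof of Theorem B

Put $w(t)=u_t(\infty\mathbf 1)$ and $y^n(t)=u_t(n\mathbf 1)$. Then $y^n\uparrow w$ and $\mathbb P_r(Z_t=0)=e^{-\langle r,w(t)\rangle}$. Since $0$ is absorbing, $w$ is nonincreasing. Theorem A(a) with $I=E$ shows that, for $t>0$, $w_i(t)<\infty$ exactly when $i\in S$.

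**Proof of (c).** The lower bound follows from Lemmas 1(1) and 2. Since $N_*$ is sealed, $y^n_S$ satisfies (7) with $J=S$ and a constant independent of $n$. Lemma 3 gives the upper bound.

**Proof of (a).** Let $i\in S$. The functions $\varphi_i(y^n)$ are uniformly bounded on compact subintervals of $(0,\infty)$. At any fixed positive time, for each $m$ and all large $n$,

$$\hat\varphi_i(y_S^n)\le\varphi_i(y^n)\le\varphi_i(y_S^n,m\mathbf 1_{N_*}).$$

Hence $\varphi_i(y^n)\to\hat\varphi_i(w_S)$. By dominated convergence, $w_S'=-\hat\varphi(w_S)$ on $(0,\infty)$. The decreasing limit $w_S(\infty)$ is therefore a zero of $\hat\varphi$.

Let $\mu$ be any zero of $\hat\varphi$. Since $w_i(s)\ge v_i(s)\to\infty$ as $s\downarrow0$, we have $w_S(s)\ge\mu$ for small $s$. Lemma 1(2), applied to $\hat\varphi$, gives $w_S(t)\ge\mu$ for all later $t$. So $w_S(\infty)$ is the largest zero. Letting $t\to\infty$ in $\mathbb P_r(Z_t=0)$ proves (a).

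**Proof of (b).** The set $\mathcal C=\{\varphi\le0\}$ contains $0$. It is closed under $\vee$, because $\varphi_i(\lambda\vee\mu)\le\varphi_i(\lambda)$ when $\lambda_i\ge\mu_i$. Choose $\lambda^n\in\mathcal C$ increasing to $\eta$. By Fatou's lemma and Lemma 1(2),

$$\mathbb P_r(Z_t\to0)\le\liminf_{t\to\infty}e^{-\langle r,u_t(\lambda^n)\rangle}\le e^{-\langle r,\lambda^n\rangle}.$$

Letting $n\to\infty$ gives the upper bound.

For the lower bound, put $N=\{i:\eta_i=\infty\}$ and $F=E\setminus N$. We may assume $r_N=0$ and $F\ne\emptyset$. We use the following observation.

$(*)$ If $\mu\in\mathbb R_+^F$ and, for some $n$, $\varphi_i(\mu,\lambda^n_N)\le0$ for all $i\in F$, then $\mu\le\eta_F$.

Indeed, $(\mu\vee\lambda_F^n,\lambda_N^n)$ then belongs to $\mathcal C$.

Suppose $i\in F$ had a strong arrow into $N$. By (4) and (5), $(*)$ would apply to $\mu=xe_i$ for every $x$, contradicting $\eta_i<\infty$. So $N$ is sealed. Let $\hat\varphi$ now be the mechanism (3) for this $N$, with flow $\hat u_t$.

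Suppose $\hat\varphi(\mu)\le0$, and let $0<a<1$ and $i\in F$.

- If $i$ has no arrow into $N$, then $\varphi_i(a\mu,\lambda_N^n)=\hat\varphi_i(a\mu)\le0$.
- Otherwise $\hat\varphi_i(0)<0$, so $\hat\varphi_i(a\mu)<0$ by convexity. Hence $\varphi_i(a\mu,\lambda_N^n)<0$ for large $n$.

Applying $(*)$ and letting $a\uparrow1$, we obtain

$$\hat\varphi(\mu)\le0\ \Longrightarrow\ \mu\le\eta_F.\tag{13}$$

For each $m\ge1$, the set $\{\hat\varphi\le m\mathbf 1\}$ is bounded. Otherwise, rescale an unbounded sequence in it to have norm $|\eta_F|+1$. By convexity, a limit point would satisfy $\hat\varphi\le0$, contradicting (13).

This set is thus compact and closed under $\vee$, so it has a largest element $\mu^m$. We have $\hat\varphi(\mu^m)=m\mathbf 1$, since a coordinate with strict inequality could be increased. The sets exhaust $\mathbb R_+^F$, so every coordinate of $\mu^m$ tends to $\infty$.

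Put $\nu^m=(\mu^m,\infty\mathbf 1_N)$. Apply (K) for $\hat\varphi$ to $u_t(\mu^m,n\mathbf 1_N)_F$ and let $n\to\infty$. This gives $u_t(\nu^m)_F\le\hat u_t(\mu^m)$. By Lemma 1(3) and (13), the right side decreases from $\mu^m$ to a limit that is at most $\eta_F$.

In particular $u_t(\nu^m)\le\nu^m$, so $Y_t^m=e^{-\langle\nu^m,Z_t\rangle}$ is a bounded submartingale. It converges almost surely along the rationals, and its limit satisfies $\mathbb E_rY_\infty^m\ge e^{-\langle r,\eta\rangle}$.

For each $k$ we have $\nu^m\ge k\nu^1$ for large $m$. Hence $\mathbb E_r[(Y_\infty^1)^k]\ge e^{-\langle r,\eta\rangle}$. Letting $k\to\infty$ gives $\mathbb P_r(Y_\infty^1=1)\ge e^{-\langle r,\eta\rangle}$. All coordinates of $\nu^1$ are positive and $Z$ is right-continuous, so $Z_t\to0$ on this event. ∎

## 7. Proof of Theorem C

The idea is to linearise the flow between the scales $s^2$ and $s$. The Perron eigenvector may degenerate as $s\downarrow0$, but only polynomially in the eigenvalue. That loss is negligible over so wide a range of scales.

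### Reduction to one class

Put $g(t)=u_t(0)$, so that $\mathbb P_r(\zeta>t)=e^{-\langle r,g(t)\rangle}$. The function $g$ is nondecreasing and $g(0)=0$. Letting $\varepsilon\downarrow0$ in the integral equation for $u_t(\varepsilon\mathbf 1)$ shows that $g'=-\varphi(g)$.

We prove two claims for each class $C$.

**(I)** If $C$ is explosive, then $g_C(t)\ne0$ for all $t>0$.

**(II)** If $g_C\not\equiv0$, and $g_j\equiv0$ for every $j\notin C$ reachable from $C$, then $C$ is explosive.

These imply the theorem. If $C$ is explosive, then by (I) and monotonicity some $j\in C$ has $g_j>0$ on $(0,\infty)$. This property passes backwards along any arrow $i\to j$. Indeed, if $g_i$ vanished on $[0,t]$, then on $(0,t)$ we would have
$$0=g_i'=-\varphi_i(g)\ge\Phi_{ij}(g_j)>0.$$
Conversely, suppose $g_i\not\equiv0$. Among the classes reachable from $i$ (including its own) with $g_C\not\equiv0$, choose one from which no other is reachable, and apply (II).

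If $\alpha_i>0$ for some $i\in C$, then $g_i'(0)>0$. Also $\rho_C(s)\ge-\psi_i(s)\to\alpha_i$ as $s\downarrow0$, so $C$ is explosive. Both claims then hold. From now on assume $\alpha_i=0$ on $C$.

### The linearisation

Let $c=1+\max_{i\in C}|\psi_i'(1)|$. For $0<s\le1$, define the matrix

$$M_{ij}(s)=-\frac{\varphi_i(se_j)}s+c\,1_{\{i=j\}},\qquad i,j\in C.$$

Each function $s\mapsto sM_{ij}(s)$, extended by $0$ at $0$, is concave and nondecreasing on $[0,1]$. So $M(s)$ is nonnegative and nonincreasing in $s$. It is irreducible, with diagonal entries at least $1$. Its Perron root

$$R(s)=c+\rho_C(s)/s$$

is therefore at least $1$ and nonincreasing in $s$.

Let $\ell(s)$ be the positive left Perron vector of $M(s)$ with largest entry $1$. Let $\beta\in(0,1]$ be a lower bound for the positive entries of $M(1)$. For an arrow $i\to j$ in $C$, we have $R(s)\ell_j(s)\ge\beta\ell_i(s)$. Following arrows from a largest entry gives

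$$(\beta/R(s))^d\,|x|\le\langle\ell(s),x\rangle\le|x|,\qquad x\in\mathbb R_+^C.\tag{14}$$

Put $s_n=\exp(-2^n)$, so that $s_{n+1}=s_n^2$, and let $R_n=R(s_n)$. Then

$$C\text{ is explosive}\iff\sum_n2^n/R_n<\infty.\tag{15}$$

Indeed, if $R$ is bounded, then $|\rho_C(s)|=O(s)$ and both sides fail. Otherwise $\rho_C(s)\sim sR(s)$ as $s\downarrow0$, and

$$\frac{2^n}{R_{n+1}}\le\int_{s_{n+1}}^{s_n}\frac{ds}{sR(s)}\le\frac{2^n}{R_n}.$$

### Proof of (I)

By (15), there is $n_0$ such that $R_n\ge\max(2^n,2c)$ for $n\ge n_0$. Fix such an $n$, and let $y$ be a positive solution of $y'=-\varphi^C(y)$.

While $|y|\le s_n$, the vector $y$ is a convex combination of $0$ and the points $s_ne_j$, the latter with weights $y_j/s_n$. Concavity of $-\varphi^C$ gives
$$y'\ge M(s_n)y-cy.$$
Hence $f=\langle\ell(s_n),y\rangle$ satisfies $f'\ge R_nf/2$. By (14), once $|y|$ equals $s_{n+1}$, it reaches $s_n$ within time

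$$h_n=\frac{2\big(2^n+d\log(R_n/\beta)\big)}{R_n}.$$

The series $\sum h_n$ converges, by (15) and $R_n\ge2^n$.

Given $t>0$, choose $n\ge n_0$ with $\sum_{k\ge n}h_k\le t$. For every $m>n$, a positive solution started with norm $s_m$ reaches norm $s_n$ by time $t$. By monotonicity and Lemma 1(1),

$$\sup_{t'\le t}|u_{t'}(s_m\mathbf 1)_C|\ge s_n.$$

As $m\to\infty$, $u_\cdot(s_m\mathbf 1)$ decreases to $g$, uniformly on $[0,t]$ by Dini's theorem. Hence $|g_C(t)|\ge s_n>0$.

### Proof of (II)

Under the hypothesis, $y=g_C$ is a nonzero, nondecreasing solution of $y'=-\varphi^C(y)$ with $y(0)=0$. For large $n$, the first time $\tau_n$ at which $|y|=s_n$ is finite, and $\tau_n$ decreases in $n$.

For $x\in[0,1]$ and $\varepsilon\in(0,1]$,
$$xM_{ij}(x)\le M_{ij}(\varepsilon)(x+\varepsilon).$$
For $x\le\varepsilon$ this holds because $xM_{ij}(x)$ is nondecreasing. For $x\ge\varepsilon$ it holds because $M_{ij}$ is nonincreasing. So, by (4) and (5), while $|y|\le1$,

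$$y_i'\le\sum_{j\in C}y_jM_{ij}(y_j)\le\sum_{j\in C}M_{ij}(\varepsilon)(y_j+\varepsilon).$$

Take $\varepsilon=s_{n+1}$ and $f=\langle\ell(\varepsilon),y+\varepsilon\mathbf 1\rangle$. Then $f'\le R_{n+1}f$ on $[\tau_{n+1},\tau_n]$. By (14),

$$(\beta/R_{n+1})^d\,s_n\le f(\tau_n)\le(d+1)\,s_n^2\,e^{R_{n+1}(\tau_n-\tau_{n+1})}.$$

Taking logarithms,

$$R_{n+1}(\tau_n-\tau_{n+1})\ge2^n-\log(d+1)-d\log(R_{n+1}/\beta).$$

For large $n$, either $R_{n+1}>4^n$ or the right side is at least $2^{n-1}$. In both cases

$$\frac{2^n}{R_{n+1}}\le2^{-n}+2(\tau_n-\tau_{n+1}).$$

The right side is summable, so $C$ is explosive by (15). ∎

## References

1. L. Chaumont and C. Lamoureux, *On conservativity of multitype continuous-state branching processes*, arXiv:2610.23649 (2026).
2. L. Chaumont and M. Marolleau, *Extinction times of multitype continuous-state branching processes*, arXiv:2109.02912 (2021).
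3. E. W. Dijkstra, *A note on two problems in connexion with graphs*, Numer. Math. 1 (1959), 269–271.
4. D. Duffie, D. Filipović and W. Schachermayer, *Affine processes and applications in finance*, Ann. Appl. Probab. 13 (2003), 984–1053.
5. C. Foucart and G. Uribe Bravo, *Local extinction in continuous-state branching processes with immigration*, Bernoulli 20 (2014), 1819–1844.
6. M. Friesen, P. Jin and B. Rüdiger, *Boundary behavior of multi-type continuous-state branching processes with immigration*, arXiv:1902.01162 (2019).
7. D. R. Grey, *Asymptotic behaviour of continuous time, continuous state-space branching processes*, J. Appl. Probab. 11 (1974), 669–677.
8. P. Jin and J. Zhou, *Boundary behavior of continuous-state interacting multi-type branching processes with immigration*, arXiv:2512.21146 (2025).
9. A. E. Kyprianou and S. Palau, *Extinction properties of multi-type continuous-state branching processes*, Stochastic Process. Appl. 128 (2018), 3466–3489.
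10. E. Mayerhofer, J. Muhle-Karbe and A. G. Smirnov, *A characterization of the martingale property of exponentially affine processes*, Stochastic Process. Appl. 121 (2011), 568–582.
11. W. Walter, *Differential and Integral Inequalities*, Springer, 1970.
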